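% Claude. Autonomous unpublished manuscript
\begin{center}
{\LARGE\bf Blow-up Solutions of the Conformal Scalar Curvature Equation with Analytic or Critically H\"older Coefficient}
\end{center}

\begin{abstract}
\noindent For every $n\ge 6$ we find a real-analytic function $K$ on $\mathbb R^n$, as close to $1$ as we please, for which
$$\Delta u+n(n-2)Ku^{\frac{n+2}{n-2}}=0\quad\text{in }\mathbb R^n\setminus\{0\}$$
has positive solutions exceeding any given growth rate at the origin. The function $K$ is explicit and does not depend on the rate. For $n=3,4,5$ we obtain such solutions with $K$ in $C^{0,1/2}$, $C^{0,1}$ and $C^{1,1/2}$ respectively, and these classes are optimal. This determines, in every dimension, which H\"older classes of $K$ force slow decay.
\end{abstract}

KEY WORDS: scalar curvature, isolated singularity, blow-up, slow decay.

MS CLASSIFICATIONS: Primary 35J60; Secondary 35B44, 53C21.

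\section*{1. Introduction}

We determine how much regularity of $K$ is needed to control the positive solutions of
$$\Delta u+n(n-2)Ku^{\frac{n+2}{n-2}}=0\quad\text{in }\mathbb R^n\setminus\{0\}\leqno(1.1)$$
near the origin. A solution has {\it slow decay} if
$$u(x)\le C|x|^{-\frac{n-2}{2}}\quad\text{for small }|x|.\leqno(1.2)$$
At the other extreme, given a continuous $\varphi:(0,1)\to(0,\infty)$, we look for smooth positive solutions with
$$\limsup_{x\to0}\frac{u(x)}{\varphi(|x|)}=\infty,\qquad u(x)=O(|x|^{2-n})\ \text{ as }|x|\to\infty.\leqno(1.3)$$

For constant $K$, slow decay is a theorem of Caffarelli, Gidas and Spruck [1]. Chen and Lin [2], [10], Zhang [19], and Taliaferro and Zhang [17] extend it to variable $K$. We use their results in the form recorded by Jin and Yang [7, Theorem 1.1, $m=1$]. For positive $K$, estimate (1.2) holds in each of the following cases:

\begin{itemize}
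\item $n=3$ and $K$ has modulus of continuity $o(r^{1/2})$;
\item $n=4$ and $K\in C^1$;
\item $n=5$ and $\nabla K$ has modulus of continuity $o(r^{1/2})$.
\end{itemize}

For $n\ge6$ the known theorems impose further conditions on $K$ at its critical points.

Lin [10] conjectured that H\"older continuity of $K$ is enough. Leung [8] disproves this for $n\ge5$ with a Lipschitz function $K$, and leaves $n=3,4$ open. Solutions satisfying (1.3) are constructed with $K$ continuous by Taliaferro and Zhang [16], with $K\in C^1$ and $n\ge6$ by Taliaferro [15], and recently with $K\in C^1$ and $n=5$ by Du, Yang and Yang [4]. The last two papers also show that $K$ can be taken $C^1$-close to a prescribed function, a question we do not pursue. In these constructions $K$ is adapted to the solution, and $C^1$ is the highest regularity reached. We show that for $n\geq 6$ no amount of regularity helps.

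\medskip\noindent{\bf Theorem 1.4.} {\it Let $n\ge6$ and $\varepsilon_0>0$. There is a real-analytic function $K$ on $\mathbb R^n$ with $|K-1|\le\varepsilon_0$ such that, for every $\varphi$, equation (1.1) has a smooth positive solution satisfying (1.3). Under stereographic projection, $K$ is the restriction of a polynomial to $S^n$.}

\medskip\noindent{\bf Theorem 1.5.} {\it Let $n=3,4$ or $5$, and let $\mathcal X$ be $C^{0,1/2}(\mathbb R^n)$, $C^{0,1}(\mathbb R^n)$ or $C^{1,1/2}(\mathbb R^n)$ respectively. For every $\varepsilon_0>0$ and every $\varphi$ there is a function $K$, smooth away from $0$ and with $\|K-1\|_{\mathcal X}\le\varepsilon_0$, such that (1.1) has a smooth positive solution satisfying (1.3).}

\medskip Together with the estimates quoted above, these theorems give the following.

\medskip\noindent{\bf Corollary 1.6.} {\it Let $k\ge0$ be an integer and $0<\alpha\le1$. Slow decay holds for all positive $K\in C^{k,\alpha}$ and all positive solutions of (1.1) if and only if $n\le5$ and $k+\alpha>(n-2)/2$.}

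\medskip An analytic $K$ cannot be adjusted bubble by bubble, so the bubbles have to balance one another. We move the singularity to infinity and place an infinite chain of bubbles on a line (section 4). The chain already violates slow decay. It also creates infinitely many equilibrium positions along a curve of critical points of $K$. At these we attach clusters of arbitrary height: towers if $n\ge7$ (section 5), and rings if $n=6$ (section 6). Sections 2 and 3 reduce the equation to balancing conditions, which are solved in section 7. Theorem 1.5 is proved independently in section 8, by a change in Leung's gluing procedure.

Several ingredients have precedents. Towers occur in the work of Chen and Lin [3], rings in that of Wei and Yan [18], and periodic arrays of infinitely many bubbles in that of Li, Wei and Xu [9]. Balancing of infinitely many bubbles goes back to Schoen [14]. For local Pohozaev identities in gluing and nondegeneracy arguments, see [13] and [5]. For the Yamabe equation with a smooth non-flat background metric, Han, Jiang, Wang, Xiong and Zhang [6] show that slow decay fails when $n\ge30$.

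\section*{2. Sums of standard bubbles}

In sections 2--7 we assume $n\ge6$. Put $\nu=n-2$, $p=(n+2)/\nu\le2$ and $2^*=p+1$. Let $\omega$ be the volume of the unit ball, and let $\mathcal Gf=\omega^{-1}|\cdot|^{-\nu}*f$, so that $-\Delta\mathcal Gf=n\nu f$. The standard bubbles are
$$U=(1+|x|^2)^{-\nu/2},\qquad U_i=\Big(\frac{\lambda_i}{\lambda_i^2+|x-\xi_i|^2}\Big)^{\nu/2}.$$
With $q_i=\lambda_i^{\nu/2}$ we have $\mathcal GU_i^p=U_i$ and $\int U_i^p=\omega q_i$.

Consider a countable family of bubbles with $\lambda_i\le1$, $\sum q_i<\infty$ and $|\xi_i|\to\infty$. Write $W=\sum U_i$ and $W_S=\sum_{i\in S}U_i$. Given points $\xi_i^*$ with $|\xi_i^*-\xi_i|\le\lambda_i/2$, set
$$\rho_i=|x-\xi_i^*|/\lambda_i,\qquad m_i=\min\{\rho_i^{1/4},\rho_i^{-5/4}\},\qquad A_i=\{\delta\le\rho_i\le1/\delta\}.$$
We call the family {\it $\delta$-separated} if the points $\xi_i^*$ can be chosen so that
$$\sum_i m_i\le C_0\ \text{ in }\mathbb R^n,\qquad W\le(1+\delta)U_i\ \text{ in }A_i.\leqno(2.1)$$
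The sets $A_i$ are then disjoint. In this section and the next, the constants $C$ depend only on $n$ and $C_0$. The symbol $o(1)$ denotes a number or function that tends to $0$ with $\delta$, uniformly in all other data.

Let $g_i=U_i^pm_i^{-6/5}$ and $G_i=U_i^{2^*}m_i^{-6p/5}$. The function $g_i$ behaves like $\rho_i^{-3/10}$ near $\xi_i^*$ and like $\rho_i^{-n-1/2}$ at infinity. Hence
$$\int g_i\le Cq_i,\qquad\int\frac{g_i(y)\,dy}{|x-y|^k}\le\frac{Cq_i}{(\lambda_i+|x-\xi_i|)^k}\quad(k=\nu,\ \nu+1).\leqno(2.2)$$
Similarly, for $0\le k<n-3p/2$ and $R\ge\lambda_i$,
$$\int|x-\xi_i|^kG_i\le C_k\lambda_i^k,\qquad\int_{|x-\xi_i|>R}|x-\xi_i|^kG_i\le C_kR^k(\lambda_i/R)^{n-3p/2}.\leqno(2.3)$$
Note that $n-3p/2$ equals $3$ if $n=6$ and exceeds $4$ if $n\ge7$.

By H\"older's inequality and (2.1),
$$W_S^p\le C\sum_SU_i^pm_i^{-1},\qquad W_S^{2^*}\le C\sum_SU_i^{2^*}m_i^{-p}.$$
In particular $\mathcal GW^p\le CW$. Since $m_i\le\delta^{1/4}$ outside $A_i$, we also get
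$$W_S^p\le o(1)\sum_Sg_i,\qquad W_S^{2^*}\le o(1)\sum_SG_i\qquad\text{outside }\bigcup_{i\in S}A_i.\leqno(2.4)$$

Fix a smooth $\chi\ge0$, $\chi\not\equiv0$, supported in $(1,2)$. Define
$$\Theta(x)=\chi(|x|)(1,x_1,\dots,x_n),\qquad\Theta_i=\Theta\Big(\frac{x-\xi_i}{\lambda_i}\Big),\qquad\ell_i(\phi)=\int\Theta_iU_i^p\phi.$$
For a bounded sequence $c=(c_i)$ in $\mathbb R^{n+1}$, put $K_c=K+\sum c_i\cdot\Theta_i$.

\medskip\noindent{\bf Lemma 2.5.} {\it Let $K$ be smooth with $|K-1|\le\delta$, and let the family be $\delta$-separated, with $\delta$ small. Then there is a pair $(u,c)$ with
$$u=\mathcal G(K_cu^p),\qquad\ell_i(u-U_i)=0\ \text{ for all }i,\qquad\|u/W-1\|_\infty+\sup|c_i|=o(1).$$
It is the only solution of these equations for which the last norm is below a fixed small constant.}

\medskip\noindent{\it Proof.} Write $u=W+\phi$, and give $\phi$ the norm $\|\phi/W\|_\infty$. The map
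$$(\phi,c)\mapsto\big(u-\mathcal G(K_cu^p),\ (\ell_i(u-U_i))_i\big)$$
has a uniformly Lipschitz derivative near $0$, because $\mathcal GW^p\le CW$. By (2.1), (2.2) and (2.4), its value at $0$ is $o(1)$, and its derivative at $0$ differs by $o(1)$ from
$$(\phi,c)\mapsto\Big(\phi-\sum_i\phi_i,\ (\ell_i(\phi))_i\Big),\qquad\phi_i:=\mathcal G\big(p1_{A_i}U_i^{p-1}\phi+c_i\cdot\Theta_iU_i^p\big).$$
By the inverse function theorem, it suffices to invert this operator with a uniform bound.

Given the value $(f,(e_i))$ of the operator, substitute $\phi=f+\sum\phi_l$. We obtain an equivalent system for $(\phi_i,c_i)$, in the norm $\sup_i(\|\phi_i/U_i\|_\infty+|c_i|)$. On $A_i$ the terms with $l\ne i$ total $O(\delta)U_i$ times this norm, and removing $1_{A_i}$ from the diagonal term costs $o(1)$. So the system is an $o(1)$ perturbation of a diagonal one. After scaling, each diagonal block is
$$(\phi,c)\mapsto\Big(\phi-\mathcal G(pU^{p-1}\phi+c\cdot\Theta U^p),\ \int\Theta U^p\phi\Big)\quad\text{on }UL^\infty\times\mathbb R^{n+1}.$$

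Transferred to $S^n$, this block is the identity plus a compact operator. The kernel of $\phi\mapsto\phi-\mathcal G(pU^{p-1}\phi)$ consists of the first spherical harmonics. That is, it is spanned by $Z_0=x\cdot\nabla U+\frac\nu2U$ and $Z_k=\partial_kU$. The matrix $\big(\int\Theta U^pZ_k\big)_k$ is diagonal and invertible. If $(\phi,c)$ is in the kernel of the block, testing with $U^{p-1}Z_k$ gives $c=0$, and then $\phi=0$. Hence the block is invertible. $\square$

\medskip The function $u$ is smooth and positive, and $\Delta u+n\nu K_cu^p=0$. By uniqueness, $u$ and $K_c$ inherit every reflection symmetry of the data.

Below, the bubbles depend continuously on parameters, with $\sum q_i$ uniformly convergent and $|\xi_i|\to\infty$ uniformly. Then $c_i$ and $u$ (locally uniformly) depend continuously on the parameters. Indeed, elliptic estimates give convergent subsequences. The bound $u^p\le C\sum g_i$ lets us pass to the limit in the integral equation, and uniqueness identifies the limit.

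\section*{3. Balancing formulas}

Let $\sigma_n=\int U^{2^*}$ and $\mu=n\omega/\sigma_n$. For a vector field $X$ that is constant or equal to $x-\xi_i$, define
$$P_i(X)=\sigma_n^{-1}\int u^{2^*}X\cdot\nabla(c_i\cdot\Theta_i).\leqno(3.1)$$
On the support of $\Theta_i$ we have $u=(1+o(1))U_i$. After scaling and integration by parts, the linear map from $c_i$ to these numbers is, up to $o(1)$, a multiple of the invertible matrix above. Thus {\it $c_i=0$ as soon as $P_i$ vanishes on $x-\xi_i$ and on a basis of constant vectors.}

Put $D_{il}=\lambda_i+\lambda_l+|\xi_i-\xi_l|$ and $I_{il}=q_iq_lD_{il}^{-\nu}$. We write $M_i$ for any measure with density $\sigma_n^{-1}(U_i^{2^*}+o(1)G_i)$. It has mass $1+o(1)$ and first moments $o(\lambda_i)$ about $\xi_i$. A beta integral shows that $\int(x-\xi_i)_k^2\,dM_i=(1/\nu+o(1))\lambda_i^2$.

\medskip\noindent{\bf Lemma 3.2.} {\it Suppose in addition that $\nabla K$ is bounded. For a finite set $S$ and a unit vector $e$,
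$$\sum_{i\in S}P_i(e)=-\sum_{i\in S}\int\partial_eK\,dM_i+\sum_{i\in S,\ l\notin S}F_{il},\leqno(3.3)$$
$$P_i(x-\xi_i)=-\int(x-\xi_i)\cdot\nabla K\,dM_i-\sum_{l\ne i}J_{il}.\leqno(3.4)$$
Here $|J_{il}|+D_{il}|F_{il}|\le CI_{il}$. If $\lambda_i\le\delta D_{il}$, then
$$F_{il}=-\tfrac{2\mu}{\nu}q_i\,\partial_eU_l(\xi_i)+o(1)I_{il}/D_{il},\qquad J_{il}=\mu q_iU_l(\xi_i)+o(1)I_{il}.$$}

\noindent{\it Proof.} Take $X=e$, or else $X=x-\xi_i$ and $S=\{i\}$. Let $\mathcal D=X\cdot\nabla+\frac\nu{2n}\operatorname{div}X$ and $W'=W-W_S$. Let $\eta\in[0,1]$ be a fixed smooth function of $W_S/W'$, equal to $1$ where this ratio is at least $2$ and to $0$ where it is at most $1/2$. On $A_i$ it equals $1$ if $i\in S$, and $0$ otherwise.

Set $f_+=\eta K_cu^p$ and $f_-=(1-\eta)K_cu^p$. By (2.1) and (2.4),
$$f_+=\sum_{i\in S}(U_i^p+o(1)g_i),\qquad f_-=\sum_{l\notin S}(U_l^p+o(1)g_l),\qquad\sigma_n^{-1}\eta u^{2^*}dx=\sum_{i\in S}dM_i.$$
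The function $f_+$ is $O(|x|^{-n-2})$ at infinity. Symmetrizing the double integral gives $\int f_+\mathcal D\mathcal Gf_+=0$. Integration by parts therefore yields
$$-\int u^{2^*}X\cdot\nabla(\eta K_c)=2^*\int f_+\mathcal Du=2^*\int f_+\mathcal D\mathcal Gf_-.$$

The support of $\nabla\eta$ misses all the $A_i$, and $W_S$, $W'$, $u$ are comparable on it. So
$$u^{2^*}|\nabla\eta|\le C\big(W_S^p|\nabla W'|+W'^p|\nabla W_S|\big)\le o(1)\sum_{i\in S,\ l\notin S}\big(g_i|\nabla U_l|+g_l|\nabla U_i|\big).$$
From (2.2) we have
$$\int g_i\,(\lambda_l+|x-\xi_l|)^{-k}\le Cq_iD_{il}^{-k}\qquad(k=\nu,\ \nu+1).$$
Also $|x-\xi_i|\le D_{il}+|x-\xi_l|$. These bounds give (3.3) and (3.4) with pair terms $\mp2^*\sigma_n^{-1}\int U_i^p\mathcal DU_l$, up to the stated errors. They also give the general bound on $F_{il}$ and $J_{il}$.

Finally let $\lambda_i\le\delta D_{il}$. On $|x-\xi_i|\le\delta^{1/2}D_{il}$ we may replace $\mathcal DU_l$ by its value at $\xi_i$. Outside this ball, $U_i^p\le o(1)g_i$. Thus the integral is $\omega q_i\mathcal DU_l(\xi_i)$, up to the same errors. $\square$

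\section*{4. The function $K$ and a chain of bubbles}

Let $\varepsilon>0$ be small, and put $\delta=\varepsilon^{1/n}$ and $\zeta=\sum_{k\ge1}k^{-\nu}$. Define the following functions of $t\in\mathbb R$:
$$\begin{gathered}\tau=(1+t^2)^{-1/2},\quad a=\varepsilon\tau^{2\nu-4},\quad b=\varepsilon^3\tau^{4\nu-8},\quad\lambda=\sqrt{\nu/n}\;\varepsilon\tau^{\nu-2},\quad q=\lambda^{\nu/2},\\ E=a\lambda^2,\quad d=\lambda(\mu\zeta/E)^{1/\nu},\quad H=q/d^\nu,\quad T=2E/d.\end{gathered}\leqno(4.1)$$
Thus $E=\mu\zeta qH$, and $d$ is a constant times $\varepsilon^{1-3/\nu}\tau^{(\nu-2)(\nu-4)/\nu}$. In particular $d\le C\varepsilon^{1/4}$ and $\lambda/d\le C\varepsilon^{3/\nu}$. When $n=6$, $d$ is constant. The function $T$ is a multiple of $\tau^{(\nu-2)(3\nu+4)/\nu}$, and direct differentiation gives
$$b'+a'\lambda^2=T'd,\qquad a'\lambda^2=\theta\,T'd,\qquad\theta:=\frac\nu{3\nu+4}.\leqno(4.2)$$
One may think of $d$ as the spacing of the chain and of $T$ as its tension.

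Let $h=(1+|x|^2)^{-1}$. For $n\ge7$ write $x=(t,s,z)$ with $z\in\mathbb R^\nu$, and set
$$K=1-\varepsilon h^{\nu-2}|z|^2-\varepsilon^3h^4(s^2-h^{\nu-4})^2.\leqno(4.3)$$
For $n=6$ write $x=(t,s,y,z)$ with $y,z\in\mathbb R^2$, and set
$$K=1-2\varepsilon h^2|z|^2-\varepsilon^3h^4(s^2/d^2-1)^2+\varepsilon^3h^6|y|^6.\leqno(4.4)$$
In both cases $K$ is a polynomial in $h$ and $hx$. Its derivatives are bounded, and $|K-1|+|\nabla K|\le C\varepsilon$. It is even in each coordinate, and all our configurations will have the same symmetries.

Fix a small $r>0$. Given parameters $|\alpha_j|,|\beta_j|\le r$ for $j\ge0$, define
$$t_0=0,\qquad t_{j+1}=t_j+d(t_j)e^{\beta_j},\qquad q_j=q(t_j)e^{\alpha_j},\qquad\xi_j=(t_j,0).\leqno(4.5)$$
Extend to $j<0$ by reflection, so that $\alpha_{-j}=\alpha_j$ and $\beta_{-1-j}=\beta_j$. These bubbles form the {\it chain}.

The functions (4.1) change by a factor $1+O(d\tau)=1+o(1)$ from one bubble to the next. They remain comparable to their values at $t_j$ for $|t-t_j|\le1/(2\tau(t_j))$. The ratio $q/d$ is a multiple of a power $\tau^k$ with $k\ge4$. The function $H$ is a multiple of $\tau^{(\nu-2)(8-\nu)/2}$, and this exponent is at most $\nu$. Comparing sums with integrals we get, for $j\ge0$ and with all functions evaluated at $t_j$,
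$$\sum_{i\ge j}q_i\le\frac{Cq}{d\tau},\qquad\tau^\nu\sum_{i\in\mathbb Z}q_i\le Cd(0)^{\nu-1}H=o(H),\qquad\sum_{i\ge j}(\tau E)(t_i)\le CT.\leqno(4.6)$$

Take $\xi_j^*=\xi_j$, and let $\bar m_j=\min\{1,(\lambda_j/|x-\xi_j|)^{5/4}\}\ge m_j$. Then $\sum\bar m_j\le C$. To see this at a point with first coordinate $t$, note that the bubbles with $|t_j-t|\le1/(2\tau(t))$ contribute at most $C\sum k^{-5/4}$. The others contribute at most $C\sum(\lambda_j\tau(t_j))^{5/4}\le C$. On $A_j$, the rest of the chain is at most $CH\le C\delta^{-\nu}\varepsilon^3U_j$. So the chain is $\delta$-separated, with $C_0$ independent of $\varepsilon$.

We shall attach a finite {\it cluster} $\mathcal C_k$ to each of a sequence of {\it carriers} $j_1<j_2<\cdots$, and its mirror image to $-j_k$. We require $t_{j_1}\ge4$ and $j_{k+1}\ge j_k+10$. With functions evaluated at $t_{j_k}$, the clusters will satisfy, for all $l\in\mathcal C_k$ and all chain indices $i$,
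$$\frac{2\lambda_{j_k}}\delta\le|\xi_l-\xi_{j_k}|\le2d,\qquad|\xi_l-\xi_i|\ge\frac{|t_i-t_{j_k}|}4,\qquad\sum_{l\in\mathcal C_k}\frac{q_l}{D_{j_kl}^{\nu+1}}\le\frac{\varepsilon H}{2^kd}.\leqno(4.7)$$
In particular $\sum_{\mathcal C_k}q_l\le C\varepsilon2^{-k}q_{j_k}$.

Each cluster will also satisfy $\sum_{\mathcal C_k}m_l\le C$ everywhere, $\sum_{\mathcal C_k}m_l\le\bar m_{j_k}$ outside $B(\xi_{j_k},3d)$, and the second condition of (2.1) on its own sets $A_l$. Then the whole family is $\delta$-separated. We call such clusters {\it admissible}. All estimates in this section are uniform over admissible clusters.

Let $\gamma=4/\nu$. Let $\langle\beta\rangle_{l,i}$ be the mean of $\beta$ over the gaps between $l$ and $i$, where gap $j$ joins $j$ to $j+1$. For bounded sequences on $\mathbb Z$ define $L=(L_1,L_2)$ by
$$\begin{aligned}L_1(\alpha,\beta)_j&=(1-\gamma)\alpha_j+\frac1{2\zeta}\sum_{l\ne j}\frac{\alpha_l-\nu\langle\beta\rangle_{j,l}}{|l-j|^\nu},\\ L_2(\alpha,\beta)_j&=\frac1\zeta\sum_{l\le j<i}\frac{\alpha_i+\alpha_l-(\nu+1)\langle\beta\rangle_{l,i}}{(i-l)^{\nu+1}}.\end{aligned}\leqno(4.8)$$
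We show in the appendix that $L$ is invertible on $\ell^\infty\times\ell^\infty$, and that
$$L^{-1}(0,V)=\Big(\frac{\nu^2}{2n}V,\ \frac{\nu-2}nV\Big)+O\big(\sup_j|V_{j+1}-V_j|\big).\leqno(4.9)$$

Let $\bar t_j$ be the points (4.5) for $\beta=0$, and let $\bar\pi_i=T(\bar t_i)-T(\bar t_{i+1})>0$. Define the averaging operator
$$(\mathcal Aw)_j=\frac1{T(\bar t_{j+1})}\sum_{i>j}\bar\pi_iw_i\quad(j\ge0),\qquad(\mathcal Aw)_{-1-j}=(\mathcal Aw)_j.$$

\noindent{\bf Proposition 4.10.} {\it For $j\ge0$,
$$\begin{aligned}-\frac{P_j(x-\xi_j)}{2E(t_j)}&=L_1(\alpha,\beta)_j+O(r^2)+o(1),\\ \frac1{T(t_j)}\sum_{i>j}P_i(e_t)&=L_2(\alpha,\beta)_j-\mathcal A(\theta\gamma\alpha-\beta)_j+O(r^2)+o(1).\end{aligned}\leqno(4.11)$$
The series runs over the chain and converges uniformly in the parameters. The linear operator $\mathcal L$ on the right side has a bounded inverse on sequences with the symmetries of $(\alpha,\beta)$, uniformly for small $\varepsilon$.}

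\medskip\noindent{\it Proof.} We first show that, with functions evaluated at $t_j$,
$$-\int(x-\xi_j)\cdot\nabla K\,dM_j=2a\lambda_j^2+o(E),\qquad-\int\partial_tK\,dM_j=b'+a'\lambda_j^2+o(\tau E).\leqno(4.12)$$
Let $\rho=|x-\xi_j|$. The region $\rho>1/(2\tau)$ is negligible, by (2.3), the bound $|\nabla K|\le C\varepsilon$, and the inequality $(\lambda\tau)^{n-3p/2}\le C\tau E$.

In the remaining region write
$$1-K=\varepsilon^3h^{2\nu-4}+\frac\nu{\dim z}\,\varepsilon h^{\nu-2}|z|^2+\mathcal R.$$
There $\rho|\nabla\mathcal R|+\tau^{-1}|\partial_t\mathcal R|$ is at most $C\varepsilon a\rho^2$ if $n=6$, and at most $C\varepsilon a\rho^2+C\varepsilon^3\tau^8\rho^4$ if $n\ge7$. By (2.3) its integral is $o(E)$.

In the first two terms, freeze the powers of $h$ and their $t$-derivatives at $\xi_j$. For the first integral in (4.12) the error in the integrand is $O(\tau\rho(b+a\rho^2))$. For the second it is $\tau$ times this. As $\tau\rho\le(\tau\rho)^{1/2}$, (2.3) applies again and gives (4.12).

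Next apply (3.4). By (4.6) and (4.7), the clusters and the chain bubbles with $|t_l-t_j|>1/(2\tau)$ contribute $o(E)$. The other terms are bounded by $CE|l-j|^{-\nu}$. For fixed $l-j$ they equal
$$\zeta^{-1}E\,e^{\alpha_j+\alpha_l}\big(|l-j|\langle e^\beta\rangle_{j,l}\big)^{-\nu}(1+o(1)).$$
Since $a\lambda_j^2=Ee^{\gamma\alpha_j}$, Taylor expansion gives the first line of (4.11).

Now apply (3.3) to the chain bubbles $j<i\le J$. Consider the interactions across gap $j$. Pairs not both within $1/(2\tau)$ of $t_j$ contribute $o(T(t_j))$, by (4.6). The rest are treated as above, and the total is
$$2\mu\sum_{l\le j<i}\frac{q_iq_l}{(t_i-t_l)^{\nu+1}}+o(T(t_j))=T(t_j)\big(1+L_2(\alpha,\beta)_j+O(r^2)+o(1)\big),$$
up to $O(T(t_J))$. The interactions across gap $J$ are also $O(T(t_J))$.

By (4.7), the clusters with carriers at or before $j$ add a fraction $O(\varepsilon)$ of the sum just displayed. A cluster with carrier $j_k>j$ adds $O(\varepsilon2^{-k}T(t_{j_k}))$. With (4.12) and (4.6), we see that $\sum_{j<i\le J}P_i(e_t)=O(T(t_j))$ for all $J$. This proves uniform convergence, and we let $J\to\infty$.

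Put $\pi_i=T(t_i)-T(t_{i+1})$. By (4.2),
$$b'(t_i)+a'(t_i)\lambda_i^2=-\pi_i\big(1+\theta\gamma\alpha_i-\beta_i+O(r^2)\big)+o\big((\tau E)(t_i)\big),$$
and $\sum_{i>j}\pi_i=T(t_j)(1+o(1))$.

The function $t\mapsto\int_0^t1/d$ is convex on $[0,\infty)$, vanishes at $0$, and equals $i(1+O(r)+o(1))$ at $t_i$. Hence $t_i/\bar t_i$, and therefore $\pi_i/\bar\pi_i$, equal $1+O(r)+o(1)$ for $i\ge1$. Replacing $\pi_i$ by $\bar\pi_i$ in the linear terms thus costs $O(r^2)+o(1)$. This gives the second line of (4.11).

It remains to invert $\mathcal L$. The equation $\mathcal L(\alpha,\beta)=f$ means $(\alpha,\beta)=L^{-1}(f+(0,\mathcal Aw))$ with $w=\theta\gamma\alpha-\beta$. We have $\|\mathcal A\|\le1$, and consecutive terms of $\mathcal Aw$ differ by $o(1)\|w\|$. By (4.9), the resulting equation for $w$ is
$$w=\Big(\frac{2\nu\theta-(\nu-2)}n\,\mathcal A+o(1)\Big)w+O(\|f\|).$$
The coefficient of $\mathcal A$ is $-(\nu-4)/(3\nu+4)$, of modulus less than $1/3$. A Neumann series finishes the proof. $\square$

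\section*{5. Towers in dimensions $n\ge7$}

Fix $\varepsilon$, and evaluate $\tau,d,H$ at a carrier $j_k$. In this section $\lesssim$ and $\asymp$ allow constants that depend on $\varepsilon$, but not on the height of the tower. Since $j_k$ is chosen after $\varepsilon$, positive powers of $\tau$ can be made as small as we wish, and we absorb them into $o(1)$.

The function (4.3) attains its maximum $1$ on the curve $\Sigma=\{z=0,\ s=\sigma(t)\}$. Here $\sigma>0$ solves $\sigma^2=(1+t^2+\sigma^2)^{4-\nu}$. Near the carrier,
$$\sigma\asymp\tau^{\nu-4},\qquad|\sigma'|\lesssim\tau\sigma,\qquad\lambda_{j_k}/\sigma\asymp\tau^2,\qquad\sigma/d\asymp\tau^{2(\nu-4)/\nu}.$$

Let $\bar\xi\in\Sigma$ be near the carrier. Let $\mathbf t=e_t+o(1)$ and $\mathbf n=e_s+o(1)$ be the unit tangent and normal of $\Sigma$ at $\bar\xi$, in the $(t,s)$-plane. The third derivatives of $K$ at $\bar\xi$ are $\lesssim\tau^{\nu+1}$, and the fourth derivatives are bounded everywhere. So on all of $\mathbb R^n$,
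$$K=1-a_*|z|^2-\kappa\big(\mathbf n\cdot(x-\bar\xi)\big)^2+\mathcal R,\qquad|\nabla\mathcal R|\lesssim\tau^{\nu+1}|x-\bar\xi|^2+|x-\bar\xi|^3,\leqno(5.1)$$
with $a_*\asymp\tau^{2\nu-4}$ and $\kappa\asymp\tau^{2\nu}$.

Label the carrier $0$. We define bubbles $l=1,\dots,N$ recursively from parameters $v_l,v_l',v_l''\in[-\frac1{10},\frac1{10}]$. Put $D_1=\sigma(t_{j_k})$, and $D_l=\lambda_{l-1}$ for $l\ge2$. Let $\bar\xi_l$ be the point of $\Sigma$ whose $t$-coordinate exceeds that of $\xi_{l-1}$ by $v_lD_l$. With $a_*,\kappa,\mathbf t,\mathbf n$ taken at $\bar\xi_l$, define $\lambda_l$ and $\xi_l$ by
$$\mu\lambda_l^{\nu/2}U_{l-1}(\bar\xi_l)=2a_*\lambda_l^2e^{-v_l'},\qquad\xi_l=\bar\xi_l+v_l''\lambda_le_s.\leqno(5.2)$$
This is possible because $\nu>4$. The cluster $\mathcal C_k$ consists of this tower and its reflection in $s$.

Let $r_l=\lambda_l/D_l$. From (5.2),
$$\lambda_1\asymp\tau^{\nu+2},\qquad r_1\asymp\tau^6,\qquad r_{l+1}^{(\nu-4)/2}\asymp\tau^{2\nu-4}\lambda_l^2.$$
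Thus $r_2\lesssim\tau^8$, and $r_{l+1}/r_l\asymp r_l^{4/(\nu-4)}$ for $l\ge2$. By induction,
$$r_{l+1}\le r_l\lesssim\tau^6,\qquad I_{l,l-1}\asymp a_*\lambda_l^2.\leqno(5.3)$$

We claim that bubble $l-1$ dominates both $\sum_mI_{lm}$ and $\sum_mI_{lm}/D_{lm}$, all other terms together being smaller by a factor $o(1)$.

\begin{itemize}
\item The bubbles higher in the tower contribute $\lesssim a_*\lambda_{l+1}^2$ and $\lesssim a_*\lambda_{l+1}^2/\lambda_l$. Relative to the main terms these are $r_{l+1}^2$ and $r_{l+1}^2/r_l$.
\item All remaining bubbles have $D_{lm}\gtrsim D_l$, so it suffices to compare $\sum q_mD_{lm}^{-\nu}$ with $q_{l-1}D_l^{-\nu}$.
\item For $l=1$, this sum is $\lesssim H+q_1\sigma^{-\nu}=o(q_0\sigma^{-\nu})$.
\item For $l\ge2$, it is $\lesssim q_0\sigma^{-\nu}+\sum_{1\le m\le l-2}\lambda_m^{-\nu/2}=o(\lambda_{l-1}^{-\nu/2})$.
\end{itemize}

The cluster is admissible when $j_k$ is large, whatever $N$ is. Take $\xi_l^*=\xi_N$ for all $l$, which is allowed since $|\xi_{l+1}-\xi_l|\le\lambda_l/4$ for $l\geq1$. The scales decrease at least geometrically, so $\sum m_l\le C$. Far from the tower this sum is at most $C(\lambda_1/|x-\xi_0|)^{5/4}$, and $\lambda_1/\lambda_0\asymp\tau^4$.

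On $A_l$, the higher bubbles total at most $Cq_{l+1}(\delta\lambda_l)^{-\nu}$, and the remaining ones at most $CU_{l-1}(\xi_l)$. Both are $\lesssim\tau U_l$. For (4.7), note that
$$q_0q_1\sigma^{-\nu-1}\asymp\tau^{3\nu+4},\qquad q_0H/d\asymp\tau^{3\nu-2-8/\nu}.$$

We now apply Lemma 3.2 with $S=\{l\}$. By (2.3) and (5.1),
$$\int|\nabla\mathcal R|\,|dM_l|\lesssim\tau^{\nu+1}\lambda_l^2,\qquad\int|x-\xi_l||\nabla\mathcal R|\,|dM_l|\lesssim\tau^{\nu+1}\lambda_l^3.$$
The first quantity is negligible compared with both $a_*\lambda_l^2/D_l\gtrsim\tau^\nu\lambda_l^2$ and $\kappa\lambda_l$. The second is negligible compared with $a_*\lambda_l^2$.

Moreover $\kappa\lesssim\tau^4a_*$, and $a_*\lambda_l^2/D_l\lesssim\tau^2\kappa\lambda_l$ by (5.3). Finally, $\partial_{\mathbf t}K=\partial_{\mathbf t}\mathcal R$ and $\mathbf t\cdot(\xi_l-\xi_{l-1})=(v_l+o(1))D_l$. We conclude that
$$\begin{aligned}P_l(\mathbf t)&=\frac{2\mu q_lU_{l-1}(\xi_l)D_l}{\lambda_{l-1}^2+|\xi_l-\xi_{l-1}|^2}\,(v_l+o(1)),\\ P_l(x-\xi_l)&=2a_*\lambda_l^2\,(1-e^{-v_l'}+o(1)),\\ P_l(\mathbf n)&=2\kappa\lambda_l\,(v_l''+o(1)).\end{aligned}\leqno(5.4)$$
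Each of these has the sign of its own parameter at the two ends of that parameter's interval. The smallest scale $\lambda_N$ tends to $0$ as $N\to\infty$, uniformly in all parameters.

\section*{6. Rings in dimension $n=6$}

When $\nu=4$, equation (5.2) no longer determines a scale, so we use a ring of $N$ bubbles instead, with $4\mid N$. Fix $\varepsilon$ and a carrier $j_k$, and evaluate $\tau,a,H$ there. The constants in $\lesssim$ and $\asymp$ may now depend on $\varepsilon$ and $k$, but not on $N$. Since $N$ is chosen last, quantities tending to $0$ as $N\to\infty$ are absorbed into $o(1)$.

For $|v|\le1/4$ let $\bar\xi=(t_{j_k}+vd,\,d,\,0,\,0)$. Let $w$ be the sum of the bubbles of the chain. By (4.6),
$$w(\bar\xi)=H\big(\psi(v)+O(r)+o(1)\big),\qquad\partial_tw(\bar\xi)=\frac Hd\big(\psi'(v)+O(r)+o(1)\big),$$
where, by Poisson summation,
$$\psi(v)=\sum_{l\in\mathbb Z}\frac1{((v-l)^2+1)^2}=\frac\pi2\sum_{m\in\mathbb Z}(1+2\pi|m|)e^{-2\pi|m|}\cos2\pi mv.$$
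It follows that $\psi<1.7$ and $\psi'(1/4)=-\psi'(-1/4)<0$. Since $a=\mu\zeta H$ and $\zeta>1$, the number $\hat a=a-\mu w(\bar\xi)/2$ lies in $[a/10,a]$ when $r$ and $\varepsilon$ are small.

Put $b_*=\varepsilon^3h(\bar\xi)^6$ and $\kappa=4\varepsilon^3h(\bar\xi)^4/d^2=o(a)$. Define positive numbers $R,\hat d,\hat q,\hat T$ by
$$\hat d=\frac{2\pi R}N,\qquad\hat a=\frac{\mu\zeta\hat q}{\hat d^{\,4}},\qquad\hat T=\frac{2\hat a\hat q}{\hat d},\qquad\frac{2\pi}N\hat T=6b_*R^5.\leqno(6.1)$$
Then
$$R\asymp N^{-2},\qquad\hat d\asymp N^{-3},\qquad\hat q\asymp N^{-12},\qquad\hat T\asymp N^{-9},\qquad b_*R^6=\hat a\hat q/3.$$

In the rest of this section, the indices $j,m\in\mathbb Z/N$ refer to the ring, and $\alpha,\beta$ denote new parameters. Identify the $y$-plane with $\mathbb C$. Let $\phi_j=2\pi j/N$ and $\phi_j'=\phi_j-\pi/N$. The ring has centers $\xi_j=(t_j,s_j,y_j,0)$, with
$$\begin{gathered}y_{j+1}-y_j=\mathrm i\hat d\,e^{\mathrm i\phi_j}(1+\beta_j+\mathrm i\vartheta_j),\qquad t_{j+1}-t_j=\hat d\,\varsigma_j,\\ q_j=\hat qe^{\alpha_j},\qquad s_j=d+v_j\lambda_j.\end{gathered}$$
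Here $|\alpha_j|,|\beta_j|,|\vartheta_j|,|\varsigma_j|\le r$ and $|v_j|\le1$. These sequences have period $N/2$. The sequence $\beta$ is even, $\vartheta$ and $\varsigma$ are odd, $\alpha_{1-j}=\alpha_j$, and $v_{1-j}=v_j$.

We normalize by $y_{j+N/2}=-y_j$, and by requiring that the mean of the $t_j$ be the first coordinate of $\bar\xi$. The polygon then closes up and is symmetric in both axes of the $y$-plane. Moreover
$$y_j=R\big(e^{\mathrm i\phi_j'}+Y_j+O(N^{-2})\big),\qquad Y_j:=-\frac\pi N\sum_{m=j}^{j+N/2-1}\mathrm ie^{\mathrm i\phi_m}(\beta_m+\mathrm i\vartheta_m).$$
The cluster $\mathcal C_k$ consists of this ring and its reflection in $s$.

We have $|\xi_j-\xi_m|\ge\hat d|j-m|/2$ for $|j-m|\le N/2$. Also $\lambda_j\asymp N^{-6}$ and $\sum q_j\asymp N^{-11}$. With $\xi_j^*=\xi_j$, we get $\sum m_j\le C$ as for the chain, and $W-U_j\le CH$ on $A_j$. So the cluster is admissible for large $N$.

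We next evaluate the terms containing $K$. Expand $\nabla K$ to first order at $\xi_j$. The remainder is $\lesssim\min\{\rho^2,\rho^{3/2}\}$, where $\rho=|x-\xi_j|$. By (4.4),
$$\nabla^2K(\xi_j)=\nabla^2K(\bar\xi)+o(\kappa),\qquad|\nabla K(\xi_j)|\le C\kappa\lambda_j,\qquad|\nabla\nabla_yK(\xi_j)|\lesssim N^{-8}.$$
Using (2.3) we obtain
$$\begin{gathered}-\int(x-\xi_j)\cdot\nabla K\,dM_j=2aq_j+o(a\hat q),\qquad-\int\partial_sK\,dM_j=2\kappa\lambda_j(v_j+o(1)),\\ \int\nabla_yK\,dM_j=6b_*|y_j|^4y_j+o(b_*R^5),\qquad\Big|\int\partial_tK\,dM_j\Big|\le C\tau a\hat q.\end{gathered}\leqno(6.2)$$
For the last bound, note that $\partial_t$ acts only on the powers of $h$ in (4.4), and so gains a factor $C\tau$ near $\bar\xi$. Each of the three terms of $1-K$ has integral at most $Ca\hat q$. For the third term this is because $b_*R^6=\hat a\hat q/3$. The constant $C$ is independent of $\varepsilon$ and $k$.

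Define
$$(L_3\vartheta)_j=\frac1\zeta\sum_{l\le j<m}\frac{\langle\vartheta\rangle_{l,m}}{(m-l)^5},\qquad V_j=\frac{\pi e^{-\mathrm i\phi_j}}{\mathrm iN}\sum_{m=j+1}^{j+N/2}\Big(Y_m+4e^{\mathrm i\phi_m'}\operatorname{Re}\big(e^{-\mathrm i\phi_m'}Y_m\big)\Big),$$
where the first sum is over integers. The operator $L_3$ is invertible, because its diagonal term has weight at least $1/\zeta>1/2$ and its weights sum to $1$.

We now apply Lemma 3.2. The bubbles outside the ring contribute $\mu q_jw(\bar\xi)+o(a\hat q)$ to $\sum_lJ_{jl}$, and this replaces $a$ by $\hat a$. Their contribution to (3.3), for any arc $S$, is $\lesssim N^{-11}$, which is $o(\hat T)$. The same holds for the sum of the $\partial_tK$ terms over an arc.

Since $F_{il}$ is antisymmetric up to its error term, the interaction of an arc with the rest of the ring is the difference of the forces across its two end gaps. Expand as in Proposition 4.10. Up to $\hat T(O(r^2)+o(1))$, the force across gap $j$ has $y$-component
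$$\mathrm ie^{\mathrm i\phi_j}\hat T\big(1+L_2(\alpha,\beta)_j+\mathrm i(L_3\vartheta)_j\big)$$
and $t$-component $\hat T(L_3\varsigma)_j$.

Write $\mathbf P_m=P_m(e_{y_1})+\mathrm iP_m(e_{y_2})$. From (6.1) and (6.2) we obtain, with errors $O(r^2)+o(1)$,
$$\begin{aligned}-\frac{P_j(x-\xi_j)}{2\hat a\hat q}&\approx L_1(\alpha,\beta)_j,\\ \frac{e^{-\mathrm i\phi_j}}{2\mathrm i\hat T}\sum_{m=j+1}^{j+N/2}\mathbf P_m&\approx L_2(\alpha,\beta)_j+\mathrm i(L_3\vartheta)_j-V_j,\\ -\frac1{2\hat T}\sum_{m=1-j}^jP_m(e_t)&\approx(L_3\varsigma)_j\qquad(0<j<N/4).\end{aligned}\leqno(6.3)$$
In the second line, the terms of order zero cancel by the last relation in (6.1). The term $V$ comes from linearizing $|y|^4y$. Both sides of that line have even real part and odd imaginary part.

Taking $S$ to be one bubble, and then the whole ring, gives
$$\begin{aligned}P_j(e_s)&=2\kappa\lambda_j(v_j+o(1)),\\ \sum_mP_m(e_t)&=-\frac{\mu H}{2d}\Big(\sum_mq_m\Big)\big(\psi'(v)+O(r)+o(1)\big).\end{aligned}\leqno(6.4)$$
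In the first line we used $\hat T=o(\kappa\lambda_j)$. In the second we used $\tau a=o(H/d)$, and the fact that interactions inside the ring do not appear in (3.3). For small $r$, these quantities have the signs of $v_j$ and of $v$ at the ends of their intervals.

If the left sides of (6.3) and (6.4) all vanish, then every $P_j$ vanishes on $x-\xi_j$, $e_t$, $e_s$ and the $y$-directions. This follows by taking differences and using the symmetries, in particular $\mathbf P_{m+N/2}=-\mathbf P_m$.

\medskip\noindent{\bf Lemma 6.5.} {\it For large $N$, the linear operator on the right side of (6.3) is invertible on sequences with the above symmetries. Its inverse is bounded in the supremum norm, independently of $N$.}

\medskip\noindent{\it Proof.} The third line decouples. The first two form a square system, so it suffices to prove a uniform lower bound for them. Suppose that $(\alpha,\beta,\vartheta)$ has norm $1$ and that its image tends to $0$ along a sequence $N\to\infty$.

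The sequences $Y$ and $V$ are bounded, and their consecutive terms differ by $O(1/N)$. Along a subsequence they converge uniformly to continuous functions of $\phi$. By (4.9), and its evident analogue for $L_3$, we have
$$(\alpha,\beta,\vartheta)\to\big(\tfrac43\operatorname{Re}V,\ \tfrac13\operatorname{Re}V,\ \operatorname{Im}V\big)$$
uniformly. So $V\ne0$.

Write $Y=e^{\mathrm i\phi}(A+\mathrm iB)$, where $A$ is even, $B$ is odd, and both are $\pi$-periodic. Differentiating the limiting forms of the definitions of $Y$ and $V$ gives
$$\beta=A+B',\qquad\vartheta=B-A',\qquad V-\mathrm iV'=5A+\mathrm iB.$$
Since $V=3\beta+\mathrm i\vartheta$, we find
$$A''+2A-4B'=0,\qquad3B''+4A'=0.$$
A Fourier mode of frequency $m\ne0$ would require $m^2=22/3$. The constant mode of $A$ vanishes by the first equation, and that of $B$ by oddness. Hence $V=0$, a contradiction. $\square$

\section*{7. Construction}

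We now prove Theorem 1.4. The choices are made in the following order.

\begin{enumerate}
\item Choose $r$, depending only on $n$, so small that the inverses in Proposition 4.10 and Lemma 6.5 send the $O(r^2)$ errors to vectors of norm at most $r/2$. If $n=6$, we also require the smallness of $r$ used for $\hat a$ and in (6.4).
\item Choose $\varepsilon$ so small that $|K-1|\le\varepsilon_0$, that these inverses send the $o(1)$ errors to vectors of norm at most $r/2$, and that the sign statements after (5.4) and (6.4) hold. This fixes $K$, before $\varphi$ is given.
\item Choose the carriers, sufficiently far out if $n\ge7$. As the parameters vary, $\mathcal C_k$ stays in a compact subset $\Omega_k$ of $\{|x|>1\}$, and $\Omega_k\to\infty$.
\item Choose the size $N=N_k$ of each cluster so large that the estimates of section 5 or 6 hold, and that the smallest scale $\lambda_{\min}$ in the cluster always satisfies
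\end{enumerate}
$$\lambda_{\min}^{-\nu/2}\ge2k\max_{x\in\Omega_k}\varphi(1/|x|).\leqno(7.1)$$

The parameters range over a countable product of compact intervals, which is compact and convex in the product topology. For each parameter value, Lemma 2.5 gives $(u,c)$. The left sides of (4.11), (5.4), (6.3) and (6.4) are continuous functions of the parameters. We define a map of the parameter space as follows.

For the chain, let $\mathcal F$ be the left side of (4.11), and send $(\alpha,\beta)$ to $(\alpha,\beta)-\mathcal L^{-1}\mathcal F$. The image has norm at most $r$. It depends continuously on the parameters, because $\mathcal L^{-1}$ preserves bounded coordinatewise convergence. Indeed $\mathcal L$ has summable rows, so any coordinatewise limit of solutions solves the limiting equation, and that solution is unique.

For each ring, treat $(\alpha,\beta,\vartheta,\varsigma)$ in the same way, using (6.3) and Lemma 6.5.

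Every other parameter $v$ is paired with a quantity $P$ in (5.4) or (6.4). Send $v$ to the point of its interval nearest to $v-P$.

By the Schauder--Tychonoff theorem, this map has a fixed point. There the left sides of (4.11) and (6.3) vanish. The sign conditions prevent the other parameters from being endpoints, so the quantities (5.4) and (6.4) vanish too.

Taking differences in (4.11) gives $P_j(e_t)=0$ for $j\ge1$. Any direction not yet accounted for is reversed by a coordinate reflection fixing the center in question, so $P_i$ vanishes on it by symmetry. The mirror bubbles are also covered by symmetry. By section 3, all the $c_i$ are zero.

Thus $u$ is a smooth positive solution of $\Delta u+n\nu Ku^p=0$ on $\mathbb R^n$, and $u\ge W/2$. Its Kelvin transform $\tilde u(x)=|x|^{-\nu}u(x/|x|^2)$ solves (1.1) with coefficient $\tilde K(x)=K(x/|x|^2)$, and is $O(|x|^{-\nu})$ at infinity.

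Inversion replaces $h$ by $1-h$ and leaves $hx$ unchanged. So $\tilde K$ is again a polynomial in $h$ and $hx$, which are affine coordinates on the sphere. In particular $\tilde K$ is real-analytic on $\mathbb R^n$.

Let $\xi$ be the center of the smallest bubble of $\mathcal C_k$. By (7.1), $\tilde u(\xi/|\xi|^2)\ge k\varphi(1/|\xi|)$. This proves (1.3), and with it Theorem 1.4. $\square$

\section*{8. The H\"older and Lipschitz conditions}

We prove Theorem 1.5. Following [8], we insert a piece of a Delaunay--Fowler solution between two standard bubbles. In [8] the two cuts are made at the same distance $D$ from their respective bubbles, and the constants depend on $D$. We keep the inner cut at a fixed distance, and this reaches the critical exponent.

For radial $u$, let $t=-\ln|x|$ and $v=|x|^{\nu/2}u$. With $K=1$ the equation becomes
$$v''-\tfrac{\nu^2}4v+n\nu v^p=0.$$
It has the first integral $v'^2-\frac{\nu^2}4v^2+\nu^2v^{2^*}$. The bubble $U$ corresponds to $v_s=(2\cosh t)^{-\nu/2}$, on which this integral is zero.

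For large $T$, let $v_T$ be the positive solution of period $T$ with a maximum at $0$. Its minimum is at most $Ce^{-\nu T/4}$; see [11] or [8, Proposition 2.4]. Put $\lambda=e^{-T}$. The first integral of $v_T$ is then $O(\lambda^{\nu/2})$, so $v_T(0)-v_s(0)=O(\lambda^{\nu/2})$. Smooth dependence on initial data gives, for each $D\ge1$ and all large $T$,
$$\|v_T-v_s\|_{C^4[-D-1,\,D+1]}\le C_D\lambda^{\nu/2}.\leqno(8.1)$$

Let $v$ equal $v_s$ for $t\le D$, equal $v_T$ on $[D+1,T-2]$, and equal $v_s(\cdot-T)$ for $t\ge T-1$. On the two remaining unit intervals, interpolate with translates of a fixed cutoff. The corresponding function $u_{D,T}$ is smooth and positive on $\mathbb R^n$. It equals $U$ for $|x|\ge e^{-D}$, and $u_{D,T}(0)=\lambda^{-\nu/2}$.

This function solves the equation with a smooth coefficient $K_{D,T}$, equal to $1$ outside two annuli. By (8.1) and periodicity, for $m=0,1,2$,
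$$|\nabla^m(K_{D,T}-1)|\le\begin{cases}C_D\lambda^{\nu/2}&\text{for }e^{-D-1}\le|x|\le e^{-D},\\ C\lambda^{\nu/2-m}&\text{for }e\lambda\le|x|\le e^2\lambda.\end{cases}\leqno(8.2)$$
The second constant does not depend on $D$.

By interpolation, the top-order seminorm of $K_{D,T}$ in $\mathcal X$ is at most a constant $C_1(n)$, once $T$ is large in terms of $D$. The lower-order parts of the norm of $K_{D,T}-1$ tend to $0$ as $T\to\infty$.

Choose pairwise disjoint closed balls $B_k\not\ni0$, with centers $x_k$, shrinking to the origin. Let $\Psi_k$ be the M\"obius map induced by the rotation of $S^n$ that takes $x_k$ to $0$ along a great circle. These maps preserve $U$, and they tend smoothly to the identity near $0$.

Choose $D_k$ so that $\Psi_k^{-1}(\{|x|\le e^{-D_k}\})$ lies in the interior of $B_k$. On $B_k$ set
$$u=|\det\nabla\Psi_k|^{\nu/2n}\,u_{D_k,T_k}\circ\Psi_k,\qquad K=K_{D_k,T_k}\circ\Psi_k.$$
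Elsewhere set $u=U$ and $K=1$. Then (1.1) holds.

The perturbations of $K$ have disjoint supports. If the $T_k$ are large enough, it follows that $K-1\in\mathcal X$. Its top-order seminorm is at most $C_2(n)$, and the lower-order parts of its norm are as small as we wish. The values $u(x_k)$ can also be made as large as we wish.

Finally, replace $u$ and $K$ by $\Lambda^{-\nu/2}u(x/\Lambda)$ and $K(x/\Lambda)$. Here $\Lambda\ge1$ is fixed in advance so that $C_2\Lambda^{-\nu/2}\le\varepsilon_0/2$. Taking the $T_k$ large gives $\|K-1\|_{\mathcal X}\le\varepsilon_0$ and (1.3). $\square$

\section*{Appendix}

We prove that the operator $L$ of (4.8) is invertible for every integer $\nu\ge4$, and we verify (4.9).

Put $\varkappa=\zeta-1$. Multiply the system $L(\alpha,\beta)=f$ by $\zeta$, and move the terms from non-adjacent pairs to the right side:
$$\begin{aligned}\zeta(1-\gamma)\alpha_j+\tfrac12(\alpha_{j-1}+\alpha_{j+1})-\tfrac\nu2(\beta_{j-1}+\beta_j)&=R_j,\\ \alpha_j+\alpha_{j+1}-(\nu+1)\beta_j&=R_j'.\end{aligned}\leqno(A.1)$$
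Let $A=\|\alpha\|_\infty$ and $B=(\nu+1)\|\beta\|_\infty$. Omitting terms $C\|f\|_\infty$ throughout, we have
$$|R_j|\le\varkappa\Big(A+\frac\nu{\nu+1}B\Big),\qquad|R_j'|\le\varkappa(2A+B).$$
The second equation of (A.1) gives $2A+B\le4A/(1-\varkappa)$. Eliminating $\beta$ from the first equation gives
$$\Big(\frac1{\nu+1}-\gamma+\varkappa(1-\gamma)\Big)\alpha_j+\frac{\alpha_{j-1}+\alpha_{j+1}}{2(\nu+1)}=R_j-\frac{\nu(R_{j-1}'+R_j')}{2(\nu+1)}.$$
Therefore
$$\Big(\frac4\nu-\frac2{\nu+1}-\varkappa(1-\gamma)\Big)A\le\varkappa\Big(1+\frac{\nu(6+2\varkappa)}{(\nu+1)(1-\varkappa)}\Big)A+C\|f\|_\infty.\leqno(A.2)$$

For $\nu=4$ we have $\varkappa<0.083$. The coefficient of $A$ is then $0.6$ on the left and less than $0.53$ on the right.

For $\nu\ge5$, the product $\nu\varkappa$ decreases with $\nu$ and is below $0.19$. The left coefficient exceeds $2/\nu-\varkappa$, and the right one is less than $8\varkappa$. Since $9\varkappa<2/\nu$, the left coefficient is again the larger.

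In all cases $A+B\le C\|f\|_\infty$. The same bound holds when the non-adjacent terms are multiplied by any number in $[0,1]$. With these terms removed, the eliminated equation is diagonally dominant, and hence solvable. The method of continuity now shows that $L$ is invertible. Its inverse preserves periodicity and the reflection symmetries, since $L$ commutes with shifts and reflections.

On constant sequences,
$$L(\alpha,\beta)=\big((2-\gamma)\alpha-\nu\beta,\ 2\alpha-(\nu+1)\beta\big).$$
This sends $\big(\frac{\nu^2}{2n},\frac{\nu-2}n\big)$ to $(0,1)$. The kernels in (4.8) have finite first moments. Hence, for any bounded sequence $V$,
$$L\Big(\frac{\nu^2}{2n}V,\ \frac{\nu-2}nV\Big)=(0,V)+O\big(\sup_j|V_{j+1}-V_j|\big).$$
Applying $L^{-1}$ gives (4.9). $\square$

\section*{References}

[1] L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, {\it Comm. Pure Appl. Math.} 42 (1989), 271--297.

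[2] C.-C. Chen and C.-S. Lin, Estimates of the conformal scalar curvature equation via the method of moving planes, {\it Comm. Pure Appl. Math.} 50 (1997), 971--1017.

[3] C.-C. Chen and C.-S. Lin, Blowing up with infinite energy of conformal metrics on $S^n$, {\it Comm. Partial Differential Equations} 24 (1999), 785--799.

[4] X. Du, H. Yang and R. Yang, Large singular solutions for the conformal scalar curvature equation, arXiv:2612.05208.

[5] Y. Guo, M. Musso, S. Peng and S. Yan, Non-degeneracy of multi-bump solutions for the prescribed scalar curvature equations and applications, arXiv:2106.15423.

[6] Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong and L. Zhang, Isolated singularities of solutions to the Yamabe equation in higher dimensions II, arXiv:2610.24703.

[7] T. Jin and H. Yang, Local estimates for conformal $Q$-curvature equations, {\it J. Funct. Anal.} 285 (2023), 109940; arXiv:2107.04437.

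[8] M. C. Leung, Blow-up solutions of nonlinear elliptic equations in $\mathbb R^n$ with critical exponent, {\it Math. Ann.} 327 (2003), 723--744; arXiv:math/0202244.

[9] Y. Y. Li, J. Wei and H. Xu, Multi-bump solutions of $-\Delta u=K(x)u^{(n+2)/(n-2)}$ on lattices in $\mathbb R^n$, {\it J. Reine Angew. Math.} 743 (2018), 163--211.

[10] C.-S. Lin, Estimates of the scalar curvature equation via the method of moving planes III, {\it Comm. Pure Appl. Math.} 53 (2000), 611--646.

[11] R. Mazzeo and F. Pacard, Constant scalar curvature metrics with isolated singularities, {\it Duke Math. J.} 99 (1999), 353--418.

[12] N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, Refined asymptotics for constant scalar curvature metrics with isolated singularities, {\it Invent. Math.} 135 (1999), 233--272.

[13] S. Peng, C. Wang and S. Yan, Construction of solutions via local Pohozaev identities, {\it J. Funct. Anal.} 274 (2018), 2606--2633.

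[14] R. Schoen, The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation, {\it Comm. Pure Appl. Math.} 41 (1988), 317--392.

[15] S. Taliaferro, Existence of large singular solutions of conformal scalar curvature equations in $S^n$, {\it J. Funct. Anal.} 224 (2005), 192--216.

[16] S. Taliaferro and L. Zhang, Arbitrarily large solutions of the conformal scalar curvature problem at an isolated singularity, {\it Proc. Amer. Math. Soc.} 131 (2003), 2895--2902.

[17] S. Taliaferro and L. Zhang, Asymptotic symmetries for conformal scalar curvature equations with singularity, {\it Calc. Var. Partial Differential Equations} 26 (2006), 401--428.

[18] J. Wei and S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $S^N$, {\it J. Funct. Anal.} 258 (2010), 3048--3081.

[19] L. Zhang, Refined asymptotic estimates for conformal scalar curvature equation via moving sphere method, {\it J. Funct. Anal.} 192 (2002), 491--516.
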